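\documentclass[reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{alg}[theorem]{Algorithm}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\upto}{,\ldots,}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Echo Matching with Unknown Emission Time]{Echo Matching with
  Unknown Emission Time: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Suppose that five microphones record the echoes of a sound produced
  in a room at an unknown time. Boutin and Kemper gave an algorithm
  that sorts these echoes by means of a determinant and then locates
  the walls. They showed, by a computer calculation, that it is
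  correct for almost all microphone positions. In this paper we give a
  short proof by hand. The idea is to evaluate the determinant at a
  configuration where all five echoes arrive at the same moment. There
  it only tests whether the microphones lie on a common sphere or
  plane. The proof works in every dimension $n \ge 2$.
\end{abstract}

\maketitle

\section*{Introduction}

The shape of a room can be inferred from its echoes. In ray acoustics,
an echo from a flat wall seems to come from the mirror image of the
loudspeaker in that wall. This image can be located from the times at
which the echo reaches several microphones, a task known as
multilateration. But each microphone hears many echoes, and they carry
no labels. One therefore has to decide first which reception times
belong together. A wrong decision may produce a \emph{ghost wall}, a
wall that does not exist.

When the emission time is known, echoes can be sorted by relations from
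distance geometry; see Dokmani\'c et al.~\cite{DPWLV} and Boutin and
Kemper~\cite{BKdrone}. For an unknown emission time, Drake, Anderson
and Yu~\cite{DAY} proposed a determinant test intended for distant
sources. Boutin and Kemper~\cite{BK} found an exact relation among five
reception times and built a matching algorithm on it. Their main
theorem says that, in any given room, almost all microphone positions
make this algorithm find every wall heard by all microphones, and no
ghost walls.

The difficulty is to show that the relation does not hold identically
for echoes from different mirror images. In~\cite{BK} this is turned
into a question about the coefficients of a polynomial of degree~$160$.
The polynomial is too large to expand, and the question is settled by
ideal computations in MAGMA on a sequence of specializations found by
random search. We know of no other proof in the literature.

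Here we replace the computation by a choice of five points. We put each
microphone at distance~$1$ from the mirror image whose echo it
contributes. The reception times then coincide and drop out of the
relation. What remains is Cayley's condition~\cite{Cayley} for five
points to lie on a sphere or plane, and this is easy to violate as soon
as two of the mirror images differ. This choice is the new ingredient.
The algorithm, its matrices $A$ and $D$, the reduction to one quintuple
of mirror images at a time, and the removal of square roots by
multiplying with conjugates are taken from~\cite{BK}. Everything we
need, including Cayley's condition, is proved below.

There are three sections. Section~\ref{sMulti} shows that a single
example suffices to prove the ``almost all'' statements we need, and
applies this to multilateration. Section~\ref{sMatch} contains the
sphere argument and recalls the algorithm. Section~\ref{sWalls} deduces
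the theorem of Boutin and Kemper (Theorem~\ref{tGood}) and ends with
some extensions.

\section{Multilateration for almost all positions} \label{sMulti}

We consider five microphones at known positions
$\ve a_1 \upto \ve a_5 \in \RR^3$ and call
$M = (\ve a_1 \upto \ve a_5) \in (\RR^3)^5$ a \emph{configuration}. The
speed of sound is normalized to~$1$. A signal leaving a point~$\ve s$
at time~$t$ thus reaches the $i$th microphone at time
$t_i = t + \norm{\ve a_i - \ve s}$. Expanding
$(t_i - t)^2 = \norm{\ve a_i - \ve s}^2$ gives
\begin{equation} \label{eqA}
  A \cdot
  \begin{pmatrix} t \\ \ve s \\ \norm{\ve s}^2 - t^2 \end{pmatrix} =
  \begin{pmatrix}
    \norm{\ve a_1}^2 - t_1^2 \\ \vdots \\ \norm{\ve a_5}^2 - t_5^2
  \end{pmatrix},
  \quad \text{where} \quad
  A := \begin{pmatrix}
    -2 t_1 & 2 \ve a_1^T & -1 \\
    \vdots & \vdots & \vdots \\
    -2 t_5 & 2 \ve a_5^T & -1
  \end{pmatrix}.
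\end{equation}
If the $5 \times 5$ matrix $A$ is invertible, solving this linear
system recovers $t$ and~$\ve s$.

A statement holds for \emph{almost all} $M$ if the exceptions lie in a
lower-dimensional subvariety of $(\RR^3)^5$, or equivalently, in the
zero set of a nonzero polynomial. If each of finitely many statements
holds for almost all~$M$, then so does their conjunction. A polynomial
that is nonzero at one configuration is nonzero at almost all of them.
The following lemma extends this to expressions involving distances.

\begin{lemma} \label{lOne}
  Fix $\ve s_1 \upto \ve s_5 \in \RR^3$ and put
  $r_i := \norm{\ve a_i - \ve s_i}$. Let $g \colon (\RR^3)^5 \to \RR$
  be a function that can be written as a real polynomial in the
  coordinates of $M$ and in $r_1 \upto r_5$. If $g(M) \ne 0$ for
  one~$M$, then $g(M) \ne 0$ for almost all~$M$.
\end{lemma}

\begin{proof}
  Suppose that $g$ can be written with the coordinates and
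  $r_1 \upto r_k$ only. We use induction on~$k$, the case $k = 0$ being
  clear. For $k > 0$, since $r_k^2$ is a polynomial in the coordinates,
  we have $g = p + q r_k$, where $p$ and~$q$ involve only the
  coordinates and $r_1 \upto r_{k-1}$. The same is true of
  \[
    h := g \cdot (p - q r_k) = p^2 - q^2 \norm{\ve a_k - \ve s_k}^2 .
  \]
  As $h$ vanishes wherever $g$ does, it suffices by induction to show
  that $h$ is not identically zero.

  Start from a configuration where $g \ne 0$, and let only $\ve a_k$
  vary. Then $r_1 \upto r_{k-1}$ are constant, so $p$ and~$q$ become
  polynomials in the coordinates of~$\ve a_k$, not both zero. If $h$
  were identically zero, we would have
  $p^2 = q^2 \norm{\ve a_k - \ve s_k}^2$, and so both would be nonzero.
  But the quadratic polynomial $\norm{\ve a_k - \ve s_k}^2$ is
  irreducible over~$\RR$, since a linear factor would vanish on a whole
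  plane. It occurs with even multiplicity on the left and with odd
  multiplicity on the right, a contradiction.
\end{proof}

\begin{prop} \label{pA}
  Fix $\ve s \in \RR^3$ and $t \in \RR$, and put
  $t_i := t + \norm{\ve a_i - \ve s}$. Then $A$ is invertible for
  almost all~$M$.
\end{prop}

\begin{proof}
  By Lemma~\ref{lOne}, one configuration with $\det(A) \ne 0$ is
  enough. Take noncoplanar points $\ve a_1 \upto \ve a_4$ at
  distance~$1$ from~$\ve s$, and $\ve a_5 = \ve s$. Subtracting
  $2(t+1)$ times the last column of $A$ from the first turns the first
  into $(0,0,0,0,2)^T$. The minor complementary to the entry~$2$ has
  the rows $(2 \ve a_i^T,-1)$ for $i \le 4$, and is nonzero by
  noncoplanarity.
\end{proof}

Related results, in which the source varies and the microphones are
fixed, can be found in \cite[Section~1]{BK} and~\cite{BKgps}.

\section{True and false matches} \label{sMatch}

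Now suppose that the five signals were emitted at the same time, but
possibly from different points. To decide whether they have a common
source, Boutin and Kemper use the matrix
\begin{equation} \label{eqD}
  D := \bigl((t_i - t_j)^2 - \norm{\ve a_i - \ve a_j}^2\bigr)_{i,j = 1
    \upto 5}.
\end{equation}

\begin{theorem} \label{tMatch}
  Fix $\ve s_1 \upto \ve s_5 \in \RR^3$ and $t \in \RR$, and put
  $t_i := t + \norm{\ve a_i - \ve s_i}$.
  \begin{enumerate}
  \item[(a)] If the $\ve s_i$ are all equal, then $\det(D) = 0$ for
    all~$M$.
  \item[(b)] Otherwise, $\det(D) \ne 0$ for almost all~$M$.
  \end{enumerate}
\end{theorem}

The proof uses the following classical fact. Both the statement and the
factorization that proves it go back to Cayley~\cite{Cayley}.

\begin{lemma} \label{lCayley}
  If $\ve a_1 \upto \ve a_5 \in \RR^3$ lie on no common sphere or
  plane, then the matrix
  $\bigl(\norm{\ve a_i - \ve a_j}^2\bigr)_{i,j = 1 \upto 5}$ is
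  invertible.
\end{lemma}

\begin{proof}
  The matrix equals $V W^T$, where $V, W \in \RR^{5 \times 5}$ have the
  rows $(\norm{\ve a_i}^2,\ve a_i^T,1)$ and
  $(1,-2 \ve a_i^T,\norm{\ve a_i}^2)$, respectively. A nonzero vector
  in the kernel of $V$ would give a nontrivial equation
  $\alpha \norm{\ve x}^2 + \ve b^T \ve x + \gamma = 0$ satisfied by all
  five points, placing them on a sphere or plane. So $V$ is invertible,
  and so is $W$, which arises from $V$ by permuting and rescaling
  columns.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tMatch}]
  (a) Let $\ve s$ be the common point and $\ve u_i := \ve a_i - \ve s$.
  The entries of $D$ are
  \[
    \bigl(\norm{\ve u_i} - \norm{\ve u_j}\bigr)^2 - \norm{\ve u_i - \ve
      u_j}^2 = 2 \ve u_i^T \ve u_j - 2 \norm{\ve u_i} \, \norm{\ve
      u_j}.
  \]
  So $D$ is the difference of a matrix of rank at most~$3$ and a matrix
  of rank at most~$1$. Hence it is singular.

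  (b) By Lemma~\ref{lOne}, one configuration with $\det(D) \ne 0$ is
  enough. After renumbering we have $\ve s_1 \ne \ve s_5$. Let $S_i$ be
  the sphere of radius~$1$ around~$\ve s_i$. A sphere is contained
  neither in a plane nor in a different sphere, so the following
  choices are possible.

  Choose $\ve a_1 \in S_1 \setminus S_5$. For $i = 2,3,4$, choose
  $\ve a_i \in S_i$ outside the affine span of
  $\ve a_1 \upto \ve a_{i-1}$. These four points are not coplanar, so
  they lie on exactly one sphere~$\Sigma$. We have $\Sigma \ne S_5$,
  because $\Sigma$ contains~$\ve a_1$. Finally, choose
  $\ve a_5 \in S_5 \setminus \Sigma$.

  The five points lie on no common sphere or plane. Since
  $\ve a_i \in S_i$, all the $t_i$ are equal to $t+1$. Therefore
  $D = -\bigl(\norm{\ve a_i - \ve a_j}^2\bigr)_{i,j}$, which is
  invertible by Lemma~\ref{lCayley}.
\end{proof}

We now recall the matching procedure of \cite[Section~2]{BK}.

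\begin{alg}[Boutin and Kemper] \label{aDetect}
  The input consists of $M$ and, for each~$i$, the set $\mathcal T_i$
  of reception times recorded by the $i$th microphone. For every
  $(t_1 \upto t_5) \in \mathcal T_1 \times \cdots \times \mathcal T_5$,
  do the following.
  \begin{enumerate}
  \item Form the matrix $D$ of~\eqref{eqD}. If $\det(D) \ne 0$, discard
    the tuple.
  \item Otherwise, form the matrix $A$. If it is invertible,
    solve~\eqref{eqA} and output $(t,\ve s)$.
  \end{enumerate}
\end{alg}

If $A$ is singular in step~(2), the procedure in~\cite{BK} turns to a
quadratic equation and may output two candidates. We need not describe
this branch, since we will see that for almost all $M$ it is never
entered.

\section{Detecting walls from their echoes} \label{sWalls}

A \emph{room} is a finite collection of \emph{walls}, which are flat
surfaces in arbitrary position. A loudspeaker at a point~$\ve x$ emits
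one sound at an unknown time~$t$. Reflecting $\ve x$ in the plane of a
wall gives the \emph{mirror point} $\ve s$ of that wall. If the echo
from the wall reaches the $i$th microphone, it does so at time
$t + \norm{\ve a_i - \ve s}$, and these times make up $\mathcal T_i$.
We assume nothing about which echoes reach which microphones.

A wall is \emph{detected} if Algorithm~\ref{aDetect} outputs its mirror
point. An output point that is not a mirror point is a \emph{ghost
  wall}. We can now state and prove the main theorem
of~\cite[Section~3]{BK}.\footnote{The statement printed there speaks of
  almost all ``loudspeaker'' positions. The loudspeaker is fixed,
  however, and the preceding definition and the proof show that
  microphone positions are meant. For a varying loudspeaker, see
  Remark~\ref{rMore}(c).}

\begin{theorem} \label{tGood}
  Let a room and a loudspeaker position be given. Then for almost all
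  configurations $M$ of five microphones, and for every emission time,
  Algorithm~\ref{aDetect} detects each wall whose echo reaches all five
  microphones, and produces no ghost walls.
\end{theorem}

\begin{proof}
  Let $\mathcal S$ be the finite set of mirror points. For each
  $(\ve s_1 \upto \ve s_5) \in \mathcal S^5$, form $A$ and $D$ with
  $t_i = t + \norm{\ve a_i - \ve s_i}$. Their determinants do not
  depend on~$t$: changing $t$ leaves $D$ unchanged and adds a multiple
  of the last column of $A$ to the first. By Theorem~\ref{tMatch} and
  Proposition~\ref{pA}, almost all $M$ satisfy the following for all of
  these finitely many quintuples:
  \begin{enumerate}
  \item[(i)] if the $\ve s_i$ are not all equal, then $\det(D) \ne 0$;
  \item[(ii)] if they are all equal, then $\det(D) = 0$ and
    $\det(A) \ne 0$.
  \end{enumerate}
  Take such an~$M$. Every tuple $(t_1 \upto t_5)$ examined by the
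  algorithm comes from a quintuple in $\mathcal S^5$. In case~(i) the
  tuple is discarded. In case~(ii) the algorithm solves~\eqref{eqA} and
  outputs $t$ together with the common mirror point. So there are no
  ghost walls. A wall whose echo reaches all five microphones
  contributes a tuple of type~(ii), and is therefore detected.
\end{proof}

The special configurations in Proposition~\ref{pA} and
Theorem~\ref{tMatch} serve only to show that certain functions on
$(\RR^3)^5$ are nonzero. It does not matter whether they fit into the
room or whether the echoes are audible there.

\begin{rem}
  The statement checked by computer in~\cite{BK} also follows. It
  concerns the product $f$ of the sixteen determinants obtained from
  $\det(D)$ by changing the signs of $r_1 \upto r_4$, where
  $r_i = \norm{\ve a_i - \ve s_i}$, and says that $f$ is a nonzero
  polynomial in $M$ unless the $\ve s_i$ are all equal. Starting from
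  $g = \det(D)$, the five steps in the proof of Lemma~\ref{lOne}
  produce the product over all $32$ sign changes of $r_1 \upto r_5$,
  and show that it is nonzero. This product is $f^2$, since changing
  all five signs leaves $D$ unchanged.
\end{rem}

\begin{rem} \label{rMore}
  The same proof gives three extensions.
  \begin{enumerate}
  \item[(a)] \emph{Other dimensions.} The theorem holds in $\RR^n$ with
    $n+2$ microphones for every $n \ge 2$. One reads $n$, $n+1$, $n+2$
    for $3$, $4$, $5$, and hyperplanes for planes. The hypothesis
    $n \ge 2$ is needed for the irreducibility in Lemma~\ref{lOne}.

  \item[(b)] \emph{Different emission times.} Fix any finite set of
    emission events $(\tau,\ve s) \in \RR \times \RR^3$. Then for
    almost all $M$ the algorithm outputs exactly the events heard by
    all microphones. Indeed, given events $(\tau_i,\ve s_i)$ for
    $i = 1 \upto 5$, choose $T > \max_i \tau_i$ and give $S_i$ the
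    radius $T - \tau_i$ in the proof of Theorem~\ref{tMatch}(b).
    Distinct events yield distinct spheres, and all reception times
    equal~$T$. The order of the quantifiers matters here: as observed
    in~\cite{BK}, if $M$ is fixed first, then suitably timed events can
    cause a false match.

  \item[(c)] \emph{A varying loudspeaker.} The mirror points are affine
    functions of~$\ve x$. So Lemma~\ref{lOne} also holds for functions
    of $(M,\ve x)$, with $\ve x$ kept fixed while $\ve a_k$ varies in
    its proof. Five walls that do not lie in one plane have mirror
    points that are not all equal for some~$\ve x$. Hence (i) and~(ii)
    hold outside the zero set of a nonzero polynomial $F(M,\ve x)$. For
    almost all $M$, the polynomial $F(M,\cdot)$ is nonzero, and then
    the conclusion of Theorem~\ref{tGood} holds for almost all
    loudspeaker positions.
  \end{enumerate}
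\end{rem}

\end{document}
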